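\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\R{\mathbb{R}}

\title{A Short Proof of the Nussbaum--Walsh Inequalities\\
for the Thompson and Hilbert Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nussbaum and Walsh bounded the distance between two straight geodesics
leaving a common point of a convex cone, in Thompson's metric and in
Hilbert's. We obtain both bounds, with their sharp constants, from one
inequality in the ordering of the cone. Its proof amounts to comparing
two affine functions at the ends of an interval.
\end{abstract}

\section{Introduction}

Consider a real vector space ordered by a cone $C$, so that $x\le y$ means
$y-x\in C$. For non-zero $x,y\in C$, put
$M(y/x):=\inf\{\lambda\in\R:y\le\lambda x\}$. The points $x$ and $y$
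belong to the same \emph{part} of $C$ when $M(x/y)$ and $M(y/x)$ are both
finite. Each part carries \emph{Thompson's metric} and \emph{Hilbert's
projective metric},
\[
d_T(x,y):=\log\max\big(M(x/y),M(y/x)\big),\qquad
d_H(x,y):=\log\big(M(x/y)M(y/x)\big).
\]

Geodesics need not be unique in either geometry, but there is a standard
choice that serves for both. With $a:=1/M(u/x)$ and $b:=M(x/u)$, it
joins $u$ to $x$ by
\begin{equation}\label{eq:phi}
\phi(s;u,x):=\frac{ba^s-ab^s}{b-a}\,u+\frac{b^s-a^s}{b-a}\,x,
\qquad 0\le s\le1,
\end{equation}
the right hand side being read as $a^su$ when $a=b$. Non-positive
curvature in the sense of Busemann would require the map
$x\mapsto\phi(s;u,x)$ to have Lipschitz constant $s$. This is false in
general. What is true is described by the following two theorems of
Nussbaum and Walsh~\cite{NW}.

\begin{theorem}\label{thm:T}
Let $u$, $x$, and $y$ lie in one part of an almost Archimedean cone. Let
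$0<s<1$, and let $R>0$ be an upper bound for $d_H(u,x)$ and $d_H(u,y)$.
Then
\[
d_T\big(\phi(s;u,x),\phi(s;u,y)\big)\le
\left[\frac{2(1-e^{-Rs})}{1-e^{-R}}-s\right]d_T(x,y).
\]
When $u$, $x$, and $y$ span a space of dimension at most two, the factor
in brackets may be replaced by $s$.
\end{theorem}

\begin{theorem}\label{thm:H}
Under the same hypotheses,
\[
d_H\big(\phi(s;u,x),\phi(s;u,y)\big)\le
\left[\frac{1-e^{-Rs}}{1-e^{-R}}\right]d_H(x,y),
\]
and again the factor may be replaced by $s$ when the span has dimension at
most two.
\end{theorem}

These theorems were used in~\cite{NW} to show that both geometries are
semihyperbolic. See~\cite{DSZ} for a recent application.

The original proof begins with the cone $\R_+^N$. There the map
$x\mapsto\phi(s;u,x)$ is differentiated almost everywhere, and the norm of
its derivative is computed and maximized separately for the two metrics.
Results on Finsler structures turn this into a Lipschitz bound, which is
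carried over to other cones by an embedding built with the Hahn--Banach
theorem.

We use none of these steps. Working in the given cone, we bound the
function $M$ itself (Lemma~\ref{lem:main}), and read off both theorems
from that bound. The bound is homogeneous in $x$ and in $y$, so we may
scale these points until $M(x/u)=M(y/u)=1$. This makes~\eqref{eq:phi} a
convex combination. Replacing $x$ in it by the largest multiple of $y$
below $x$ leaves a comparison of two vectors in the span of $u$ and $y$,
and hence two inequalities between numbers. One is the
arithmetic--geometric mean inequality, and the other is the concavity of
$t^s$.

We know of no earlier proof of the full theorems other than the one
in~\cite{NW}. Geometric arguments are available for weaker forms of
Theorem~\ref{thm:H} in finite dimension, with the factor replaced by $1$.
Soci\'e-M\'ethou~\cite{SM} treated the case $d_H(u,x)=d_H(u,y)$, and the
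general case is a lemma of Crampon~\cite{Cr}, whose proof was completed by
Blayac~\cite[Appendix~A]{Bl}.

Several ingredients of our argument are familiar. It is common to treat
$d_T$ and $d_H$ as symmetrizations of the Funk metric $\log M$. In
particular, Gaubert and Vigeral~\cite{GV} noted that the convexity
inequality of Gunawardena and Walsh~\cite{GW}, which concerns different
geodesics on symmetric cones, holds for the Funk metric. Our use of the
arithmetic--geometric mean inequality is akin to the fact that adding a
fixed vector contracts Thompson's metric on order-bounded sets;
see~\cite{LL}. The two-dimensional case is handled, as in~\cite{NW}, by
identifying the cone with a quadrant. The proofs below do not depend on
any of these works.

\section{Proofs}

Our conventions are those of~\cite{NW}. Thus a cone is convex, is
invariant under positive scalars, and contains no line through the
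origin. It is almost Archimedean if no such line appears when its
intersection with a two-dimensional subspace is closed up.

Fix $s\in(0,1)$, $R>0$, and a point $u$ in a part $P$ of such a cone $C$.
For $z\in P$, write
\[
a_z:=1/M(u/z),\qquad b_z:=M(z/u),\qquad g(z):=\phi(s;u,z).
\]
Then $0<a_z\le b_z$ and $d_H(u,z)=\log(b_z/a_z)$.

The infimum defining $M$ need not be attained, so we make the usual
Archimedean adjustment to the ordering. Write $v\preceq v'$ if
$v'-v+\epsilon u\in C$ for every $\epsilon>0$. (For a closed cone this is
just $v\le v'$.) The relation $\preceq$ is reflexive and transitive, and
respects sums and non-negative multiples. It is unchanged if $u$ is
replaced by another point of $P$, since each of the two points dominates
a positive multiple of the other. Hence, for $z,w\in P$ and
$\lambda\in\R$,
\begin{equation}\label{eq:M}
z\preceq\lambda w\iff M(z/w)\le\lambda.
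\end{equation}
In particular, $\lambda u\preceq z$ exactly when $\lambda\le a_z$, and
$z\preceq\lambda u$ exactly when $\lambda\ge b_z$. It follows that, for
$c,d\in\R$,
\begin{equation}\label{eq:ends}
0\preceq cu+dz\iff c+dt\ge0\ \text{ for both $t=a_z$ and $t=b_z$}.
\end{equation}
Indeed, this is clear if $d=0$, and otherwise we take $\lambda=-c/d$.
Note also that if $a_z=b_z$, then $0\preceq\pm(z-a_zu)$, and so $z=a_zu$
because $C$ is almost Archimedean.

Let $\gamma(t):=(1-t^s)/(1-t)$ for $0\le t<1$, and $\gamma(1):=s$. This is
the slope of a chord of the concave function $t^s$, so it decreases from
$1$ to $s$ on $[0,1]$. Set $\kappa:=\gamma(e^{-R})$. The factors in
Theorems~\ref{thm:T} and~\ref{thm:H} are then $2\kappa-s$ and $\kappa$.
From~\eqref{eq:phi} we see that $g(z)\in P$, that
$g(\lambda z)=\lambda^sg(z)$ for $\lambda>0$, and that
\begin{equation}\label{eq:convex}
g(z)=\big(1-\gamma(a_z)\big)u+\gamma(a_z)z\qquad\text{if $b_z=1$.}
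\end{equation}

\begin{lemma}\label{lem:main}
If $x,y\in P$ and $d_H(u,x)\le R$, then
\begin{equation}\label{eq:main}
M\big(g(y)/g(x)\big)\le M(y/x)^{\kappa}\,(b_x/b_y)^{\kappa-s}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree $s$ in $y$ and of degree $-s$ in
$x$, so we may assume that $b_x=b_y=1$. Put
\[
p:=\gamma(a_x),\qquad q:=\gamma(a_y),\qquad \mu:=1/M(y/x).
\]
Since $a_x\ge e^{-R}$, we have $s\le p\le\kappa\le1$. The chain
$\mu a_yu\preceq\mu y\preceq x\preceq u$ shows that $\mu a_y\le a_x$ and
that $\mu=\mu b_y\le1$.

By~\eqref{eq:M} and~\eqref{eq:convex}, it suffices to prove that
\[
\mu^\kappa g(y)=\mu^\kappa\big((1-q)u+qy\big)
\;\preceq\;(1-p)u+p\mu y
\;\preceq\;(1-p)u+px=g(x).
\]
The second inequality holds because $\mu y\preceq x$. By~\eqref{eq:ends},
the first is equivalent to
\[
\mu^\kappa(1-q+qt)\le1-p+p\mu t\qquad\text{for $t=1$ and $t=a_y$.}
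\]
For $t=1$, the weighted arithmetic--geometric mean inequality gives
\[
\mu^\kappa\le\mu^p\le1-p+p\mu.
\]
For $t=a_y$, the left hand side is $\mu^\kappa a_y^s$. The number
$r:=\mu a_y$ is at most $a_x$, so $\gamma(r)\ge p$, and
\[
\mu^\kappa a_y^s\le r^s=1-\gamma(r)(1-r)\le1-p(1-r)=1-p+p\mu a_y.
\qedhere
\]
\end{proof}

In low dimension there is an identity.

\begin{lemma}\label{lem:plane}
If $x,y\in P$ and the span $W$ of $\{u,x,y\}$ has dimension at most two,
then $M\big(g(y)/g(x)\big)=M(y/x)^s$.
\end{lemma}

\begin{proof}
Choose $z\in\{x,y\}$ so that $u$ and $z$ span $W$, and give the vector
$cu+dz$ the coordinates $(c+da_z,\,c+db_z)$. These are well defined even
if $\dim W=1$, since then $z=a_zu=b_zu$. By~\eqref{eq:ends}, the relation
$\preceq$ on $W$ is the coordinatewise ordering. As $u$ has coordinates
$(1,1)$, the coordinates $w_1,w_2$ of any $w\in P\cap W$ are $a_w$ and
$b_w$ in some order. Formula~\eqref{eq:phi} now shows that $g(w)$ has
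coordinates $(w_1^s,w_2^s)$. So, by~\eqref{eq:M},
\[
M\big(g(y)/g(x)\big)=\max_{i=1,2}\,(y_i/x_i)^s=M(y/x)^s.\qedhere
\]
\end{proof}

\subsection{Thompson's metric}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
We have $x\preceq M(x/y)y\preceq M(x/y)b_yu$, and so $b_x/b_y\le M(x/y)$.
Since $\kappa\ge s$, Lemma~\ref{lem:main} gives
\[
\log M\big(g(y)/g(x)\big)\le\kappa\log M(y/x)+(\kappa-s)\log M(x/y)
\le(2\kappa-s)\,d_T(x,y).
\]
The same bound holds with $x$ and $y$ exchanged, which proves the general
inequality. In dimension at most two, Lemma~\ref{lem:plane} gives
$d_T(g(x),g(y))=s\,d_T(x,y)$.
\end{proof}

\subsection{Hilbert's metric}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Multiply~\eqref{eq:main} by the same inequality with $x$ and $y$
exchanged. The powers of $b_x/b_y$ cancel, and taking logarithms leaves
$d_H(g(x),g(y))\le\kappa\,d_H(x,y)$. In dimension at most two,
Lemma~\ref{lem:plane} gives $d_H(g(x),g(y))=s\,d_H(x,y)$.
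\end{proof}

It was observed in~\cite{NW} that neither constant can be lowered for
$C=\R_+^3$. One example confirms this for both metrics. For
$0<2\epsilon<R$, take
\[
u=(1,1,1),\qquad x=e^{\epsilon}(e^{-R},e^{-2\epsilon},1),\qquad
y=(e^{-R},1,1).
\]
Then $d_H(u,x)=d_H(u,y)=R$, $d_T(x,y)=\epsilon$, and
$d_H(x,y)=2\epsilon$. By~\eqref{eq:convex} and homogeneity,
\[
g(x)=e^{s\epsilon}\big(e^{-Rs},\,1-\kappa+\kappa e^{-2\epsilon},\,1\big),
\qquad g(y)=(e^{-Rs},1,1).
\]
The three numbers $\log(g(x)_i/g(y)_i)$ are $s\epsilon$,
$(s-2\kappa)\epsilon+O(\epsilon^2)$, and $s\epsilon$. So, as
$\epsilon\to0$,
\[
\frac{d_T(g(x),g(y))}{d_T(x,y)}\to2\kappa-s
\qquad\text{and}\qquad
\frac{d_H(g(x),g(y))}{d_H(x,y)}\to\kappa.
\]

\end{document}
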